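\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathcal K}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cCH}{\overline{\mathrm{CH}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}

\title{Convex Hulls in Arbitrary 2D Complexes\\ with Non-Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubiw, Maftuleac and Owen reduced the computation of convex hulls in a 2-dimensional CAT(0) complex to linear programming, provided that the complex has a single vertex. We remove this restriction. In any finite 2-dimensional CAT(0) complex, the convex hull of a finite set can be computed to within distance $\eps$ in time polynomial in the bit length of the input and in $\log(1/\eps)$. So can shortest paths. For a single vertex we prove their two conjectures, that the hull is closed and that it is reached after polynomially many rounds of taking geodesics. This gives an exact cubic-time algorithm without linear programming. With more vertices both statements fail, already for four points in a square complex.
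\end{abstract}

\section{Introduction}

In a CAT(0) polyhedral complex any two points are joined by a unique geodesic. Every set $P$ therefore has a \emph{convex hull} $\CH(P)$, the smallest set that contains $P$ and the geodesic between any two of its own points. Such complexes model spaces of phylogenetic trees~\cite{BHV} and of configurations of robots~\cite{GP}. Their convex hulls are hard to compute even in dimension two. Geodesics between points of $P$ cross edges of the complex, geodesics from the crossing points can leave the set found so far, and this process need not stop.

Lubiw, Maftuleac and Owen~\cite{LMO} treated 2D complexes with a single vertex. For $n$ cells and $m$ points, their main theorem expresses the closure of the hull by a linear program with $O(n+m)$ variables and $O((n+m)^3)$ inequalities, which gives polynomial time for cube complexes. They asked whether the method extends to more than one vertex, and whether there is a combinatorial algorithm for a single vertex. They also conjectured that the single-vertex hull is closed, and that the process above stops after polynomially many rounds.

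\medskip\noindent{\bf Main Results.}
Our main result is a polynomial-time convex hull algorithm for \emph{every} finite 2D CAT(0) complex (Theorem~\ref{thm:main}). It computes the hull to within any given distance $\eps$, and its bit complexity is polynomial in the input length and $\log(1/\eps)$. We make no assumption on the number of vertices, the number of cells at an edge, or the shapes of the cells. The case of two points yields an algorithm with the same guarantee for shortest paths (Corollary~\ref{cor:path}).

For a single vertex we prove both conjectures, with a linear bound on the number of rounds, and we compute the hull exactly in $O(n(n+m)^2)$ real RAM operations (Theorem~\ref{thm:cone}).

The two settings behave differently. We give four vertices of a square complex whose hull is not closed, and whose closed hull has irrational corners (Theorem~\ref{thm:example}). So in general the hull is not the result of finitely many rounds, and its corners are not the solution of a rational linear program. Our algorithm solves a sequence of linear programs instead.

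Section~\ref{sec:back} discusses earlier work and Section~\ref{sec:prelim} lists the geometric facts that we use. Convex hulls are treated in Section~\ref{sec:hulls} and shortest paths in Section~\ref{sec:paths}. Section~\ref{sec:concl} states what remains open.

\section{Background}\label{sec:back}

\subsection{Shortest Paths}

Polynomial-time algorithms are known for 2D CAT(0) complexes that are surfaces~\cite{CH,Maf} or are made of rectangles~\cite{CM}, and for tree space~\cite{OP}. Hayashi~\cite{Hay} approximates geodesics in CAT(0) cube complexes of any dimension in polynomial time. His method extends to other spaces if one already has a routine for nearby points and a suitable initial path. As observed in~\cite{LMO}, it is unclear how to supply these in a general 2D complex, where the shortest path map can have exponential size.

\subsection{Convex Hulls}

Toussaint~\cite{Tou} computed geodesic hulls in a simple polygon, and Maftuleac~\cite{Maf} in a CAT(0) surface. For complexes in which three cells may share an edge, the best algorithm that we know of is that of~\cite{LMO}. We take from that paper the description of the hull by its ends on the edges, and the use of linear programming to find them.

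Goodwin~\cite{Goo} recently answered a question of Gromov by finding a finite set in a complete CAT(0) space whose closed hull is not compact; see also Lytchak~\cite{Lyt}. These examples are cones over infinite graphs. By Theorem~\ref{thm:cone}, in the cone over a finite graph even the hull itself is compact. Burnell~\cite{Bur} has compactness results for 2D cube complexes; we know that work only from the account in~\cite{Goo}.

Some of our arguments have relatives elsewhere. The ordering of geodesics in Section~\ref{sec:cone} resembles the steepest-path ordering of Lazarus et al.~\cite{LLPSU}. Etessami, Stewart and Yannakakis~\cite{ESY} solve other monotone nonlinear systems by a sequence of linear programs. Lemma~\ref{lem:compare} is modelled on the stability of Markov chains under small relative errors in their transition probabilities~\cite{OC}. We do not use the results of these three papers.

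\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is a CAT(0) complex with finitely many Euclidean cells, of dimension at most two. We write $|ab|$ for distance and $\cCH(P)$ for the closure of $\CH(P)$. A point of a convex set $L$ is \emph{extreme} if it is not an interior point of a geodesic in $L$. The following facts are standard~\cite[Chapters I.7, II.1, II.2, II.5, II.8]{BH}.

\begin{enumerate}
\item[(F1)] A locally shortest path is the unique shortest path between its ends. Cells and balls are convex.
\item[(F2)] The distance to a closed convex set is a convex function. If $y$ is the midpoint of $a$ and $b$, then $|oy|^2\le\frac12|oa|^2+\frac12|ob|^2-\frac14|ab|^2$ for all $o$.
\item[(F3)] We have $|cy|^2\ge|vc|^2+|vy|^2-2|vc||vy|\cos\angle_v(c,y)$. If $C$ is closed and convex and $c$ is its nearest point to $v\notin C$, then $|vy|^2\ge|vc|^2+|cy|^2$ for $y\in C$, and hence $|vy|\cos\angle_v(c,y)\ge|vc|$.
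\item[(F4)] The directions at a point $z$ form a metric graph, the \emph{link} $G_z$, with no cycle shorter than $2\pi$. The angle between two directions is their distance in $G_z$, truncated at $\pi$. Small closed balls about $z$ are \emph{conical}, that is, isometric to balls about the apex of the cone over $G_z$. For $\theta\in G_z$ the function
\[ g_\theta(y)=|zy|\cos\angle_z(\theta,y) \]
is concave on a conical ball, since $-g_\theta$ is a Busemann function of the cone.
\end{enumerate}

A \emph{single-vertex complex} has one vertex $O$. Its edges are rays from $O$, and its 2-cells are planar cones of angle at most $\pi$. For a finite set $P$ in such a complex, the \emph{skeletons} $P_0,P_1,\dots$ of~\cite{LMO} (there called $S_k$) are defined as follows. The set $P_0$ consists of $P$, together with $O$ if $O\in\CH(P)$. To get $P_k$, add to $P_{k-1}$ the points where geodesics between its points meet edges, and keep only the two outermost points on each edge.

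\section{Convex Hulls}\label{sec:hulls}

We prove three theorems.

\begin{theorem}\label{thm:main}
Let $\K$ be a finite 2D CAT(0) simplicial complex whose squared edge lengths are rational. Let $P$ be a finite nonempty set of points with rational barycentric coordinates, and let $\eps>0$. In a number of bit operations polynomial in the length of the input and $\log(1/\eps)$, one can compute a union of convex polygons, each lying in a cell, whose Hausdorff distance from $\CH(P)$ is at most $\eps$.
\end{theorem}

This covers square complexes and complexes whose cells are given by rational local coordinates.

\begin{theorem}\label{thm:cone}
Let $P$ be a set of $m$ points in a single-vertex 2D CAT(0) complex with $n$ cells, and let $b$ be the number of edges that lie in three or more 2-cells. Then $\CH(P)$ is closed and $P_{b+1}=P_{b+2}$. The hull can be computed exactly in $O((b+1)(n+m)^2)$ operations of a real RAM with trigonometric functions.
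\end{theorem}

\begin{theorem}\label{thm:example}
There is a CAT(0) complex of $32$ unit squares with a set $P$ of four vertices such that $\CH(P)$ is not closed, and $\cCH(P)$ meets an edge in a segment of irrational length.
\end{theorem}

All three proofs study the points where the boundary of the hull crosses an edge. Each such point, unless it belongs to $P$, is held in place by a geodesic that runs through it along the boundary. With a single vertex these dependencies are acyclic. In general they form cycles, and we have to solve a system of nonlinear inequalities.

\subsection{Basic Results on Extreme Points}

\begin{lemma}\label{lem:cut}
Let $L$ be closed and convex, let $U$ be a conical ball about $z$, and let $\theta\in G_z$. If $g_\theta\ge t$ on $L\cap\partial U$, then $L'=L\setminus\{y\in U:g_\theta(y)<t\}$ is closed and convex.
\end{lemma}
\begin{proof}
The removed set is relatively open in $L$. A geodesic between points of $L'$ lies in $L$ and meets $U$ in at most one subsegment. Each end of that subsegment is an end of the geodesic or lies in $L\cap\partial U$. So $g_\theta\ge t$ at both ends, and by concavity in between.
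\end{proof}

The next lemma is the analogue of Milman's converse to the Krein--Milman theorem.

\begin{lemma}\label{lem:extreme}
Let $Q$ be finite and $H=\cCH(Q)$. Every extreme point of $H$ lies in $Q$. Consequently, for each 2-cell $F$, the set $H\cap F$ is the Euclidean convex hull of $H\cap\partial F$ and $Q\cap F$.
\end{lemma}
\begin{proof}
Suppose that $z\notin Q$ is extreme, and take a conical ball $U$ about $z$ that misses $Q$. Let $\Sigma\subseteq G_z$ be the set of directions of segments of $H$ that start at $z$. Any two of them are at distance less than $\pi$. The shortest path between them lies in $\Sigma$, since it is the projection of a chord of $H$. A cycle of $G_z$ contains two points at distance $\pi$, so $\Sigma$ is a tree.

The directions of $H\cap\partial U$ form a compact subset of this tree, of diameter less than $\pi$. The midpoint $\theta$ of a diameter is at distance less than $\pi/2$ from all of them. Thus $g_\theta\ge t$ on $H\cap\partial U$ for some $t>0$. Lemma~\ref{lem:cut} now gives a closed convex set that contains $Q$ but not $z$, a contradiction.

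For the last claim, an extreme point of $H\cap F$ in the interior of $F$ is extreme in $H$.
\end{proof}

Let $L$ be closed and convex and let $e$ be an edge. A \emph{node} of $L$ is an end of the segment $L\cap e$ that is not a vertex of $\K$. Its \emph{forward} direction points along $e$ out of $L$, and its \emph{backward} direction is the opposite one. If $L\cap e$ is a single interior point of $e$, it counts as two nodes, with opposite forward directions.

Suppose that a segment $S$ leaves a node into a 2-cell. Let $\alpha_S\in(0,\pi)$ be its angle with the backward direction, and call $\sigma_S=\cot\alpha_S$ its \emph{slope}. Two such segments $S,T$ in different cells form a \emph{tight pair} if $\sigma_S+\sigma_T=0$. Equivalently, $\alpha_S+\alpha_T=\pi$, and $S\cup T$ is a geodesic.

\begin{lemma}\label{lem:node}
If two segments $S,T\subseteq L$ leave a node of $L$ into different 2-cells, then $\sigma_S+\sigma_T\ge0$. If the node is not extreme, then some such pair is tight.
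\end{lemma}
\begin{proof}
The link of the node consists of the forward and backward directions, joined by one path of length $\pi$ for each 2-cell. If $\alpha_S+\alpha_T>\pi$, the geodesic between nearby points of $S$ and $T$ crosses $e$ in front of the node, which is impossible. This proves the inequality. A geodesic of $L$ through the node cannot run along $e$, so its two halves are a tight pair.
\end{proof}

We will use one elementary observation repeatedly.
\begin{quote}
($*$) Suppose that a list of reals has nonnegative pairwise sums, and that some pair has sum zero. Then the members of such pairs are exactly the entries of least absolute value.
\end{quote}
Indeed, if $s$ and $-s$ are in the list, every other entry is at least $|s|$. For slopes, least absolute value means largest $\sin\alpha=(1+\sigma^2)^{-1/2}$.

\subsection{A Counterexample with Several Vertices}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
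Start with the square $[-2,2]^2$. Along the segment $\Lambda_0=\{1\}\times[-2,2]$ attach a $1\times4$ rectangle, a \emph{page}, by one of its long sides. Let $p_0$ be the corner of the page at height $2$ that is not on $\Lambda_0$. Rotating by multiples of $90^\circ$ gives segments $\Lambda_k$, pages, and points $p_k$, with indices modulo $4$. Gluing along convex sets preserves the CAT(0) property~\cite[II.11.1]{BH}. Put $P=\{p_0,p_1,p_2,p_3\}$.

Let $x_0=(1,\sqrt3)$, let $x_k$ be its rotations, and let $Q$ be the square $x_0x_1x_2x_3$. Then $Q\cap\Lambda_0$ is the segment from $x_0$ to the point $z_0=(1,4-3\sqrt3)$ of the side $x_2x_3$. Let $H$ be the union of $Q$ and the four triangles $p_kx_kz_k$ in the pages. The slopes of the boundary segments of $H$ are as follows, and the same holds for the rotated points.
\[
\begin{array}{llll}
\text{at }x_0: & 2-\sqrt3\ \text{ towards }x_1, & -(2-\sqrt3)\ \text{ towards }p_0, & 2+\sqrt3\ \text{ towards }x_3;\\[2pt]
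\text{at }z_0: & 2-\sqrt3\ \text{ towards }x_3, & -(2-\sqrt3)\ \text{ towards }x_2, & 3\sqrt3-2\ \text{ towards }p_0.
\end{array}
\]
In each row the pairwise sums are nonnegative, so $H$ is locally convex at $x_k$ and $z_k$. It contains a neighbourhood of each of its other points on the $\Lambda_k$, and elsewhere it is locally a convex planar set. A closed, connected, locally convex subset of a complete CAT(0) space is convex~\cite{BW}. So $H$ is convex.

The first row shows that $x_k$ is interior to the geodesic $[p_k,x_{k+1}]$. If $f$ is the distance to $\cCH(P)$, convexity gives $f(x_k)\le t f(x_{k+1})$ for a fixed $t<1$. Hence all $f(x_k)$ vanish, and $\cCH(P)=H$. This set meets the edge $\{1\}\times[1,2]$ in a segment of length $\sqrt3-1$.

Now let $Z$ be the union of the half-open geodesics $(p_k,x_{k+1}]$. Each row has exactly one tight pair. So a geodesic of $H$ that has an interior point in $Z$ runs along some $[p_k,x_{k+1}]$. It cannot continue past $x_{k+1}$, because the tight pair there leads to $p_{k+1}$ and $x_{k+2}$. It therefore has an end in $Z$. Thus $H\setminus Z$ is convex and contains $P$, and $\CH(P)\ne H$.
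\end{proof}

\subsection{Convex Hull Algorithm for a Single-Vertex Complex}\label{sec:cone}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $H=\cCH(P)$. Add auxiliary rays from $O$ so that every point of $P$ is on a ray and every 2-cell has angle less than $\pi$. The skeletons still refer to the original edges.

Each ray that meets $H\setminus\{O\}$ carries an \emph{outer} node of $H$, and also an \emph{inner} node if $O\notin H$. By Lemma~\ref{lem:extreme}, $H$ enters a 2-cell only if both of its rays carry nodes. In that case we join the two outer nodes by a segment, and likewise the two inner nodes. We call these segments \emph{arcs}. They bound $H$ in the cell, so at each of its ends an arc has the smallest slope of any segment of $H$ in that cell. By Lemmas~\ref{lem:extreme} and~\ref{lem:node}, every node not in $P$ has a tight pair of arcs.

The \emph{height} of an arc $S$ is the distance from $O$ to its line, in the plane of its cell. It equals $|Oi|\sin\alpha_S$ at either end $i$. For a node $i\notin P$, let $\hgt(i)$ be the largest height of an arc at $i$. By ($*$), an arc at $i$ belongs to a tight pair if and only if it has height $\hgt(i)$.

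\medskip\noindent{\bf Ordering the nodes.}
Take a node $i\notin P$ and a tight pair at $i$. Extend it in both directions, continuing through a node $j\notin P$ whenever the arriving arc belongs to a tight pair at $j$. The path is a geodesic, so it repeats no node and the extension stops. All of its arcs have height $\hgt(i)$. If it stops at $j\notin P$, then the arriving arc is in no tight pair at $j$. Hence $\hgt(j)>\hgt(i)$, and $j$ has at least three arcs, so it lies on one of the $b$ branching edges.

List the outer nodes that lie on branching edges and are not in $P$, in order of decreasing height. Each lies on a geodesic whose ends are nodes in $P$ or earlier nodes of the list. An end of $H\cap e$ is never discarded from a skeleton, so by induction the $k$th node of the list belongs to $P_k$. The same argument applies to inner nodes. Every node of $H$ therefore lies on a geodesic between points of $P_b$, and so in $\CH(P)$.

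If $O\in H\setminus P$, then by Lemma~\ref{lem:extreme} it is interior to a geodesic of $H$. Prolong both halves radially until they reach an outer node or an arc between outer nodes. These lie in $\CH(P)$, so $O\in\CH(P)$. It follows cell by cell that $H=\CH(P)$. Moreover $P_{b+1}$ contains the ends of $H\cap e$ for every original edge $e$, so $P_{b+2}=P_{b+1}$.

\medskip\noindent{\bf Running time.}
Whether $O\in\CH(P)$ can be decided in $O((n+m)^2)$ operations~\cite[Section~4.3.1]{LMO}. It remains to perform each of the $b+1$ rounds within the same bound.

Fix $a\in P_{k-1}\setminus\{O\}$. Geodesics from $a$ through $O$ contribute nothing new. The others end at points whose directions are at distance less than $\pi$ from that of $a$. These directions form a tree in $G_O$ of size $O(n+m)$, which we root at the direction of $a$. Unfold all of its branches into one half-plane. The geodesic from $a$ to a point $y$ becomes a segment, which crosses the rays on the tree path to $y$. Its crossing point with a given ray moves outward as the angle $\angle Oay$ grows.

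One pass from the leaves to the root finds the largest and smallest such angle below every vertex of the tree. This gives the two outermost crossings on every ray, in $O(n+m)$ operations for each of the $O(n+m)$ choices of $a$. At the end we take the planar convex hull of $P_{b+1}$ in each cell.
\end{proof}

\subsection{Convex Hull Algorithm for an Arbitrary Complex}

We now prove Theorem~\ref{thm:main}. Subdivide $\K$ so that $P$ is contained in its vertex set $\mathcal V$. The squared edge lengths remain rational and of polynomial size.

We write $2^{\poly}$ for a bound whose logarithm is polynomial in the input length and $\log(1/\eps)$. These polynomials never depend on the working precision. A positive number is \emph{tame} if both it and its reciprocal are at most $2^{\poly}$. All edge lengths, altitudes, and sines of angles of triangles are tame.

Choose tame rationals $h$ and $D$, where $h$ is at most every edge length and altitude, and $D$ is at least the diameter of $\K$. We may assume that $\eps\le D$ is a tame rational. Put
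\[ R=\frac h4,\qquad \mu=\frac{\eps}{4D^2},\qquad \beta=\frac{\mu R^2}{256D},\qquad \tau=\frac{\beta R}{8}. \]
The ball of radius $R$ about a vertex is conical~\cite[I.7.16]{BH} and meets only cells at that vertex.

For $W\subseteq\mathcal V$, let $W^\tau$ consist of $W$ and, on each edge at each $w\in W$, the point at distance $\tau$ from $w$. Let $H_W=\cCH(W^\tau)$. This thickening ensures that the boundary of $H_W$ avoids the vertices. The algorithm starts with $W=\mathcal V$, for which $H_W=\K$, and removes one vertex at a time. It maintains the invariant
\begin{equation}\label{eq:inv}
P\subseteq W,\quad\text{and every vertex outside $W$ is at distance at least $\tau$ from $H_W$.}
\end{equation}
We first show how to compute $H_W$ from a larger convex set $L$ with the same vertices. Section~\ref{sec:remove} explains how to choose the next vertex and supply $L$.

\subsubsection{Combinatorics of the Convex Hull}

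Assume~\eqref{eq:inv}. Let $L\supseteq H_W$ be a closed convex set at distance at least $\tau$ from every vertex outside $W$.

\begin{lemma}\label{lem:prune}
Let $\mathcal E$ be the set of edges that meet $L$. Repeatedly delete from $\mathcal E$ an edge that has no endpoint in $W$ and lies in fewer than two triangles containing another edge of $\mathcal E$. The edges that remain are exactly those that meet $H_W$.
\end{lemma}
\begin{proof}
Suppose that $e$ meets $H_W$ and has no endpoint in $W$. By Lemmas~\ref{lem:extreme} and~\ref{lem:node}, $H_W$ enters two triangles at $e$, and it meets another edge of each. So no edge that meets $H_W$ is ever deleted.

Suppose that some remaining edge misses $H_W$. Choose such an edge $e$ with $L\cap e$ as far from $H_W$ as possible, and fix $c\in L\cap e$. Neither endpoint of $e$ is in $L$. So for $y\in L\setminus e$, the geodesic from $c$ to $y$ leaves $e$ at once, into some triangle $F(y)$. The map $y\mapsto F(y)$ is locally constant on $L\setminus e$, and hence constant on $H_W$.

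Since $e$ was not deleted, some other triangle at $e$ contains another remaining edge $e'$. Every path in $L$ from $L\cap e'$ to $H_W$ must meet $e$, and $L\cap e'$ is disjoint from $e$. So $e'$ also misses $H_W$, and $L\cap e'$ is farther from $H_W$ than $L\cap e$. This is a contradiction.
\end{proof}

We now know the nodes of $H_W$, though not their positions. Let $N$ be their number. For a node $i$, let $\ell_i$ be the length of its edge, and let $x_i\in(0,\ell_i)$ be a variable for its distance from the endpoint behind it.

Consider a triangle $F$ with at least two edges that meet $H_W$. Each component of $\partial F\setminus H_W$ contains one or two vertices and is bounded by two nodes $i,j$. Join them by an \emph{arc} $S$. The arcs bound $H_W\cap F$, and $H_W$ enters no other triangles.

The edges of $i$ and $j$ meet at an \emph{apex}, at some angle $\gamma$. The apex is behind both nodes or in front of both. In the first case put $\chi=1$ and $p_{S,i}(x)=x_i$. In the second put $\chi=-1$ and $p_{S,i}(x)=\ell_i-x_i$. When the arc is understood we write $p_i$ and $p_j$ for these distances to the apex. The slope of $S$ at $i$ is
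\begin{equation}\label{eq:slope}
\sigma_{S,i}(x)=\chi\,\frac{p_i/p_j-\cos\gamma}{\sin\gamma}.
\end{equation}
It increases with $x_i$ and decreases with $x_j$. Moving the nodes backward by a vector $\delta$ gives, by direct calculation,
\begin{equation}\label{eq:move}
\sigma_{S,i}(x-\delta)=\sigma_{S,i}(x)-\frac{p_i\,r_{S,i}(\delta)}{p_{S,j}(x-\delta)\sin\gamma},
\qquad\text{where } r_{S,i}(\delta)=\frac{\delta_i}{p_i}-\frac{\delta_j}{p_j}.
\end{equation}

Let $a$ be a vector of positive lower bounds. Call $x$ \emph{$a$-feasible} if $a_i\le x_i<\ell_i$ and
\[ \sigma_{S,i}(x)+\sigma_{T,i}(x)\ge0\quad\text{for every node $i$ and all distinct arcs $S,T$ at $i$.} \]
Call it \emph{$a$-taut} if in addition every node with $x_i>a_i$ has a tight pair of arcs. We write $\tau$ also for the constant vector.

\begin{lemma}\label{lem:taut}
\begin{enumerate}
\item[(a)] For no $x$ is there a nonempty set $X$ of nodes, each of which has a tight pair whose two arcs lead to nodes of $X$.
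\item[(b)] If an $a$-feasible vector exists, then there is exactly one $a$-taut vector, and it is the coordinatewise least $a$-feasible vector.
\item[(c)] The nodes of $H_W$ form the $\tau$-taut vector. The nodes of $L$ on the same edges form a $\tau$-feasible vector with $x_i\le\ell_i-\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (F2), the node of $X$ farthest from a fixed point is not interior to a geodesic between nodes of $X$.

(b) Among the feasible vectors below a given one, minimize $\sum x_i$. The minimizer is taut, because decreasing $x_i$ only increases the slopes at other nodes.

Now let $x$ be taut and $x-\delta$ feasible. We show that $\delta\le0$. Let $\lambda_i$ be the largest $\sin\alpha_{S,i}$ over arcs at $i$, or $1$ if there is none. Suppose that $\max\lambda_i\delta_i>0$, and let $X$ be the set of maximizers. A node $i\in X$ has $x_i>a_i$, so it has a tight pair. For either arc $S=ij$ of the pair, ($*$) and the law of sines give $p_i\lambda_i=p_j\sin\alpha_{S,j}$. Hence
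\[ p_i\lambda_i\,r_{S,i}(\delta)=\lambda_i\delta_i-\delta_j\sin\alpha_{S,j}\ge0, \]
with equality only if $j\in X$. By~\eqref{eq:move} and the feasibility of $x-\delta$, equality holds for both arcs. This contradicts (a).

(c) Feasibility follows from Lemma~\ref{lem:node} and the assumptions on $L$. A node of $H_W$ with $x_i>\tau$ is not in $W^\tau$, so it is not extreme, and some pair of segments of $H_W$ is tight there. An arc has the smallest slope of any such segment in its triangle, so the two corresponding arcs are tight.
\end{proof}

\subsubsection{Finding the Nodes via Linear Programming}

\begin{proposition}\label{prop:solve}
Suppose that we know a $\tau$-feasible vector with $x_i\le\ell_i-\tau$, to within $\zeta\le2^{-\poly}$. Then we can compute the $\tau$-taut vector to within $2^{\poly}\zeta$, in time polynomial in the input length, $\log(1/\eps)$ and $\log(1/\zeta)$.
\end{proposition}

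The proof occupies this subsection. Put $\eta=c_0/N$, where $c_0>0$ is a small absolute constant. The constants in $O(\cdot)$ are absolute and do not depend on $c_0$, which is chosen last. We describe the algorithm in exact arithmetic, and deal with rounding at the end.

\medskip\noindent{\bf Small steps.}
Let $x$ be the current $\tau$-feasible vector. Put $u_i=\min(x_i,\ell_i-x_i)$ and $\|\delta\|=\max_i|\delta_i|/u_i$. Choose a rational number between $x_i-\eta u_i$ and $x_i-\eta u_i/2$, and let $a_i$ be the larger of this number and $\tau$. A \emph{step} replaces $x$ by the $a$-taut vector, which we write as $x-\delta^*$. With $d=x-a$ we have $0\le\delta^*\le d$ and $\|d\|\le\eta$.

If the new vector is not $\tau$-taut, then some node has reached a bound $a_i>\tau$. The sum $\sum_i\log\bigl(x_i/(\ell_i-x_i)\bigr)$ has then dropped by at least $\eta/4$. All coordinates stay in $[\tau,\ell_i-\tau]$, so $O(N^2\log(D/\tau))$ steps reach the $\tau$-taut vector. Further steps leave it unchanged. It remains to carry out one step.

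\medskip\noindent{\bf The linear programs.}
From now on $x$ is fixed, and $p_i$ means $p_{S,i}(x)$. The only nonlinear term in~\eqref{eq:move} is the denominator $p_{S,j}(x-\delta)$, and we replace it by a constant. A \emph{guess} $k$ assigns to each end $i$ of each arc $S$ a number $k_{S,i}=p_i(1+O(\eta))$, written $k_i$ for short. Define
\[ \sigma^k_{S,i}(\delta)=\sigma_{S,i}(x)-c_{S,i}\,r_{S,i}(\delta),\qquad c_{S,i}=\frac{p_i}{k_j\sin\gamma}, \]
and consider the linear program
\[ \LP(k):\quad\text{maximize }\sum_i\delta_i\quad\text{subject to }\delta\le d\ \text{ and }\ \sigma^k_{S,i}(\delta)+\sigma^k_{T,i}(\delta)\ge0, \]
with one \emph{pair inequality} for every node $i$ and all distinct arcs $S,T$ at $i$. In a pair inequality, $\delta_i$ has a negative coefficient and the other variables have positive ones. So the feasible set is closed under coordinatewise maximum, and the optimum is its greatest element.

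Call a feasible $\delta\ge0$ \emph{$k$-taut} if every node with $\delta_i<d_i$ has a pair inequality that holds with equality. Such nodes are \emph{free}. The correct guess is $k^*=p(x-\delta^*)$, and $\delta^*$ is $k^*$-taut.

The proof of Lemma~\ref{lem:taut}(b) rested on the law of sines, which the linearized slopes need not obey. In a very thin triangle they can violate it badly, so we isolate the weaker form that we need. Put $s_{S,i}=(1+\sigma^k_{S,i}(\delta)^2)^{-1/2}$. For $0\le\delta\le d$, call $(k,\delta)$ \emph{balanced} if every arc $S=ij$ satisfies
\begin{equation}\label{eq:balance}
p_i\,s_{S,i}=p_j\,s_{S,j}\,\bigl(1+O(|r_{S,i}(\delta)|)\bigr).
\end{equation}

\begin{lemma}\label{lem:balance}
For an arc $S=ij$, put $r=r_{S,i}(\delta)$ and $q=p_i/p_j-\chi p_ir/k_j$. If
\[ |qk_j/k_i-1|=O(|q-1|), \]
then~\eqref{eq:balance} holds for $S$. In particular it holds if $k_i=k_j$, or if $k=p(x-\delta)$ at both ends of $S$.
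\end{lemma}
\begin{proof}
The slope $\sigma^k_{S,i}(\delta)$ is given by~\eqref{eq:slope} with $q$ in place of $p_i/p_j$. The corresponding number at the other end is $q'=p_j/p_i+\chi p_jr/k_i$. With $\omega=e^{\sqrt{-1}\,\gamma}$ we have $s_{S,i}=\sin\gamma/|q-\omega|$ and $s_{S,j}=\sin\gamma/|q'-\omega|$. Multiplying out gives
\[ qq'=1+\Delta,\qquad \Delta=\chi r\,\frac{p_j}{k_j}\Bigl(\frac{qk_j}{k_i}-1\Bigr). \]
Since $q>0$, we have $|q-1|\le|q-\omega|=|1-q\omega|$. Therefore
\[ \frac{q\,s_{S,i}}{s_{S,j}}=\frac{|1+\Delta-q\omega|}{|1-q\omega|}=1+O(|r|). \]
Also $q=(p_i/p_j)(1+O(|r|))$, and~\eqref{eq:balance} follows. If $k=p(x-\delta)$, then $q=k_i/k_j$.
\end{proof}

The following lemma is the core of the proof. It shows that a small relative error in the guess has a still smaller effect on the solution, however badly conditioned the linear program may be.

\begin{lemma}\label{lem:compare}
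Let $\delta$ be $k$-taut, with $(k,\delta)$ balanced. Let $k'=k(1+O(\xi))$ be another guess, and let $\delta'$ be feasible for $\LP(k')$. Then for every node $i$,
\[ \delta'_i-\delta_i\le O(N\eta)\,\bigl(\xi+\|\delta'-\delta\|\bigr)\,u_i. \]
If $(k,\delta)=(k^*,\delta^*)$, we may allow $\delta'$ to violate the pair inequalities by $\zeta$, at the cost of an additional term $2^{\poly}\zeta$.
\end{lemma}
\begin{proof}
Put $z=\delta'-\delta$. Let $\lambda_i$ be the largest $s_{S,i}$ over arcs at $i$, or $1$ if there is none. Set $V_i=\lambda_i\delta_i$ and $Z_i=\lambda_iz_i$. At each free node $i$ fix a pair of arcs whose inequality is an equality for $(k,\delta)$. Sums over $S$ will run over this pair, $j$ will denote the other end of $S$, and we drop the index $i$ from $c$ and $r$. We write $c'$ for the coefficients that belong to $k'$.

\emph{An operator.} By ($*$), both chosen arcs have $s_{S,i}=\lambda_i$. Put
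\[ \rho_S=\frac{s_{S,j}}{\lambda_j}\in(0,1],\qquad w_S=\frac{c'_S}{p_i\lambda_i},\qquad (MY)_i=\sum_Sw_S\,(Y_i-\rho_SY_j). \]
By~\eqref{eq:balance}, and since $u_j\le p_j$, every vector $y$ satisfies
\begin{equation}\label{eq:approx}
w_S(\lambda_iy_i-\rho_S\lambda_jy_j)=c'_S\Bigl(r_S(y)+O\bigl(\|y\|\,|r_S(\delta)|\bigr)\Bigr).
\end{equation}
Define
\[ A_i=\sum_Sw_S\bigl(\rho_S|V_i-V_j|+(1-\rho_S)V_i\bigr). \]
Taking $y=\delta$ in~\eqref{eq:approx} shows that $\sum_Sc'_S|r_S(\delta)|=O(A_i)$.

Let $\kappa_i=\sum_S\sigma_{S,i}(x)$, which is nonnegative because $x$ is feasible. We have $\sum_Sc_Sr_S(\delta)=\kappa_i$ and $\sum_Sc'_Sr_S(\delta')\le\kappa_i$. Subtracting gives $\sum_Sc'_Sr_S(z)\le\sum_S(c_S-c'_S)r_S(\delta)$. Now use~\eqref{eq:approx} with $y=\delta$ and $y=z$, noting that $c'_S/c_S$ is both $1+O(\eta)$ and $1+O(\xi)$. We obtain
\begin{equation}\label{eq:VZ}
(MV)_i\ge-O(\eta)A_i,\qquad (MZ)_i\le O(\xi+\|z\|)\,A_i.
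\end{equation}

\emph{A barrier.} Let $\varphi(t)=\sum_l\min(t,V_l)$, where $l$ runs over all nodes, and put $\Phi_i=\varphi(V_i)$. Then $0\le\Phi_i\le NV_i\le N\eta\lambda_iu_i$. The function $\varphi$ is concave, and its slope drops by at least $1$ at $V_i$. If $\nu_i\in[0,N]$ is the mean of its two slopes there, then
\[ \varphi(V_i)-\varphi(t)\ge\nu_i(V_i-t)+\tfrac12|V_i-t|\quad\text{for all }t. \]
Apply this with $t=V_j$ and weight $w_S\rho_S$, and with $t=0$ and weight $w_S(1-\rho_S)$. For small $c_0$ we get
\[ (M\Phi)_i\ge\nu_i(MV)_i+\tfrac12A_i\ge\tfrac14A_i. \]
So for a suitable constant $C$, the vector $Y=Z-C(\xi+\|z\|)\Phi$ satisfies $(MY)_i\le0$ at all free nodes. At the other nodes $\delta_i=d_i\ge\delta'_i$, so $Y_i\le0$. It suffices to prove that $Y\le0$ everywhere.

\emph{A maximum principle.} Suppose that $Y^*=\max Y>0$. At a maximizer $i$, both terms of $(MY)_i$ are nonnegative and must vanish. So both chosen arcs have $\rho_S=1$ and lead to maximizers. Let $X$ be the set of maximizers at which $V$ is smallest. For $i\in X$ we have $(MV)_i=-A_i$, and then~\eqref{eq:VZ} forces $A_i=0$. Thus both arcs lead to nodes of $X$, and both have $r_S(\delta)=0$. They therefore form a tight pair for $x$ itself. This contradicts Lemma~\ref{lem:taut}(a).

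\emph{Violated inequalities.} In this case we get only $(MY)_i\le\zeta$ at free nodes. Again let $Y^*=\max Y>0$, and put $J_i=Y^*-\max(Y_i,0)$. If $Y_i>0$ and $S,T$ is the pair at $i$, then
\[ w_SJ_j\le\zeta+(w_S+w_T)J_i. \]
By Lemma~\ref{lem:taut}(a), applied to $x-\delta^*$, some path of fewer than $N$ chosen arcs leads from a maximizer, where $J=0$, to a node with $Y\le0$, where $J=Y^*$. All weights and all $\lambda_i$ are tame. Iterating the inequality along the path gives $Y^*\le2^{\poly}\zeta$, and the claim follows.
\end{proof}

\medskip\noindent{\bf Improving the guess.}
Suppose that we have an estimate $\hat\delta$ with $\|\hat\delta-\delta^*\|\le\xi\le2\eta$. At first we can take $\hat\delta=0$ and $\xi=2\eta$. Set $k=p(x-\hat\delta)$, with one modification. On each arc with $|\log(k_i/k_j)|\le20\xi$, replace $k_j$ by $k_i$. We call these arcs \emph{merged}; merging is what deals with thin triangles. We still have $k=k^*(1+O(\xi))$.

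\begin{lemma}\label{lem:halve}
The optimum $\delta'$ of $\LP(k)$ satisfies $\|\delta'-\delta^*\|\le\xi/2$.
\end{lemma}
\begin{proof}
We first construct a feasible point close to $\delta^*$. For $0\le\delta\le d$, let $\Pi(\delta)=\hat\delta+t(\delta-\hat\delta)$. Here $t\in[0,1]$ is a continuous function of $\|\delta-\hat\delta\|$ that equals $0$ up to $2\xi$ and equals $1$ from $3\xi$ on. Let $k(\delta)$ be the guess that equals $k$ on merged arcs and $p(x-\Pi(\delta))$ on the others. Then $k(\delta)=k^*(1+O(\xi+\|\delta-\delta^*\|))$.

We check that $(k(\delta),\delta)$ is balanced. Lemma~\ref{lem:balance} applies at once to merged arcs, and to all arcs if $\|\delta-\hat\delta\|\ge3\xi$. Consider an unmerged arc when $\|\delta-\hat\delta\|\le3\xi$. Both $\log q$ and $\log(k(\delta)_i/k(\delta)_j)$ are then within $7\xi$ of $\log(k_i/k_j)$. So they differ by at most $14\xi$, while $|\log q|\ge13\xi$. Again Lemma~\ref{lem:balance} applies.

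Define a map of the box $0\le\delta\le d$ as follows. Its $i$th coordinate is the largest value of $\delta_i$ that is at most $d_i$ and satisfies the pair inequalities at $i$, with the guess $k(\delta)$ and the other coordinates held fixed. This value is nonnegative because $x$ is feasible, and it is continuous in $\delta$. By Brouwer's theorem the map has a fixed point $\delta^\circ$, which is $k(\delta^\circ)$-taut. Applying Lemma~\ref{lem:compare} to $\delta^\circ$ and $\delta^*$ in both orders gives
\[ \|\delta^\circ-\delta^*\|\le O(c_0)\bigl(\xi+\|\delta^\circ-\delta^*\|\bigr). \]
Hence $\|\delta^\circ-\delta^*\|\le\xi/4$. It follows that $k(\delta^\circ)=k$, so $\delta^\circ$ is feasible for $\LP(k)$.

The optimum therefore satisfies $\delta'_i\ge\delta^\circ_i\ge\delta^*_i-\xi u_i/4$. In the other direction, Lemma~\ref{lem:compare} gives $\delta'_i-\delta^*_i\le O(c_0)(\xi+\|\delta'-\delta^*\|)u_i$. Together these prove the lemma.
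\end{proof}

So each linear program gains one bit of $\delta^*$. Brouwer's theorem is used only in the analysis.

\medskip\noindent{\bf Rounding.}
We know $x$ only to within some $\zeta$, and we compute lengths and angles to the same precision. Write $\LP(k)$ in the variables $y=x-\delta$. The bounds $y\ge a$ are then exact, and the estimate $x-\hat\delta$ is a rational vector, initially our approximation to $x$. The threshold for merging may be anywhere between $20\xi$ and $21\xi$, so that test needs no exact comparison.

The coefficients of the variables are tame in absolute value, and all coefficients can be computed to within $2^{\poly}\zeta$. Round them to rationals, preserving the signs of the former, and relax each pair inequality by $2^{\poly}\zeta$ so that $\delta^\circ$ remains feasible. The optimum is still the greatest feasible $\delta$. It lies between $\delta^\circ$ and $d$, so it violates the exact pair inequalities by at most $2^{\poly}\zeta$. By the last part of Lemma~\ref{lem:compare}, Lemma~\ref{lem:halve} remains valid until $\xi$ falls to $2^{\poly}\zeta$.

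One step thus takes $O(\log(1/\zeta))$ rational linear programs, each solvable in polynomial time~\cite{Kha}, and multiplies the error by $2^{\poly}$. The number of steps is polynomial and does not depend on $\zeta$. This proves Proposition~\ref{prop:solve}.

\subsubsection{Removing a Vertex}\label{sec:remove}

\begin{lemma}\label{lem:select}
Suppose that some vertex of $W$ is at distance more than $\eps/4$ from $\CH(P)$. Then there are $v\in W\setminus P$ and $\theta\in G_v$ such that $\cos\angle_v(\theta,y)\ge\beta$ for all $y\in H_W$ with $|vy|\ge R/4$.
\end{lemma}
\begin{proof}
Fix $o\in P$, and let $f(y)=\operatorname{dist}(y,\cCH(P))+\mu|oy|^2$. This function is convex and $2$-Lipschitz, and it is at most $\eps/4$ on $P$. Let $v$ maximize $f$ on $W$, so that $v\notin P$. Then $f\le f(v)+2\tau$ on $W^\tau$, and hence on $H_W$.

Let $y\in H_W$ with $|vy|\ge R/4$, and let $y'$ be the midpoint of $v$ and $y$. By (F2),
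\[ f(y')\le f(v)+\tau-\mu R^2/64\le f(v)-\mu R^2/128. \]
The convex set $C=\{f\le f(v)-\mu R^2/128\}$ is at distance at least $\mu R^2/256=\beta D$ from $v$. Let $\theta$ point to its nearest point. By (F3), $|vy'|\cos\angle_v(\theta,y)\ge\beta D$, and $|vy'|\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $W$ satisfies~\eqref{eq:inv}, that we know which edges meet $H_W$, and that we know its nodes to high precision. This gives an approximating polygon in each cell.

\medskip\noindent{\bf Choosing a vertex.}
For $v\in W\setminus P$, let $\Omega\subseteq G_v$ be the set of directions of the points at distance $R/2$ from $v$ in the approximating polygons. It is a union of a bounded number of intervals for each cell at $v$. The largest angle from $\theta$ to a point of $\Omega$ is thus a piecewise linear function of $\theta\in G_v$ with polynomially many pieces, and we minimize it to high precision. We \emph{accept} $v$ if the resulting $\theta$ has $\cos\angle_v(\theta,\omega)\ge\beta/2$ for all $\omega\in\Omega$.

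If no vertex is accepted, we stop and output the polygons. By Lemma~\ref{lem:select}, all of $W$ is then within $\eps/4$ of $\CH(P)$. Neighbourhoods of convex sets are convex, so $H_W$ lies within $\eps/4+\tau\le\eps/2$ of $\CH(P)$. It also contains $\CH(P)$, so the output is correct.

\medskip\noindent{\bf Cutting it off.}
Suppose that $v$ is accepted. Every point of $H_W$ at distance $R$ from $v$ is close to a point of an approximating polygon that contains $v$, so its direction is close to $\Omega$. Hence $g_\theta\ge\beta R/4=2\tau$ at all such points. For any $t\in[\tau,2\tau]$, Lemma~\ref{lem:cut} with the ball of radius $R$ turns $H_W$ into a closed convex set $L$. This set contains $(W\setminus\{v\})^\tau$ and is at distance at least $\tau$ from $v$. So $W\setminus\{v\}$ satisfies~\eqref{eq:inv}.

On edges not at $v$, the set $L$ agrees with $H_W$. On an edge $e$ at $v$, it consists of the points $y\in H_W\cap e$ with $|vy|\cos\angle_v(\theta,e)\ge t$. We choose a rational $t$ at a tame distance from each of the numbers $\operatorname{length}(H_W\cap e)\cos\angle_v(\theta,e)$. Our approximations then determine exactly which edges meet $L$, and they give the nodes of $L$ with the error multiplied by at most $2^{\poly}$.

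Lemma~\ref{lem:prune} now finds the edges that meet $H_{W\setminus\{v\}}$. Lemma~\ref{lem:taut}(c) and Proposition~\ref{prop:solve} find its nodes, and we repeat.

\medskip\noindent{\bf Running time.}
Fewer than $|\mathcal V|$ vertices are removed, and each removal multiplies the error by at most $2^{\poly}$. A working precision of polynomially many bits therefore keeps all errors far below $\tau/|\mathcal V|$, as the tests above require. Every operation runs in polynomial time at this precision.
\end{proof}

\section{Shortest Paths}\label{sec:paths}

The hull of two points is the geodesic between them. A little more work turns an approximation of this set into a short path.

\begin{corollary}\label{cor:path}
For $\K$ as in Theorem~\ref{thm:main} and points $s,t$ with rational barycentric coordinates, a path from $s$ to $t$ of length at most $|st|+\eps$ can be computed in time polynomial in the input length and $\log(1/\eps)$.
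\end{corollary}
\begin{proof}
Run the algorithm with $P=\{s,t\}$ and accuracy $\eps_1^2$. The final set $H_W$ contains the geodesic $\Gamma$ from $s$ to $t$ and lies within $\eps_1^2$ of it. Form a graph on $\mathcal V$ and the computed nodes, joining two points if they share a cell. We show that it contains a nearly shortest path, which Dijkstra's algorithm will then match.

Let $z_0=s,z_1,\dots,z_l=t$ be the points where $\Gamma$ meets a vertex or crosses an edge. Each edge is crossed at most once. Suppose that $\Gamma$ crosses $e$ at $z_j$, at an angle $\alpha$. By (F3), a point $y\in e$ is at distance at least $|yz_j|\sin\alpha$ from $\Gamma$. So if $\sin\alpha\ge\eps_1$, the ends of $H_W\cap e$ are within $\eps_1$ of $z_j$. Otherwise $z_{j+1}$ lies on another side of the next triangle and within $D\eps_1$ of the line of $e$. It is then within $K\eps_1$ of an endpoint of $e$, where $K=2^{\poly}$ depends only on the subdivided complex.

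Replace each crossing point by this node or endpoint. Consecutive points still share a cell. Each new point is within $O(K\eps_1)$ of $z_j$ or $z_{j+1}$, so the new path has length at most $|st|+O(lK\eps_1)$. Take $\eps_1$ to be a small multiple of $\eps/K$ divided by the number of cells.
\end{proof}

\section{Conclusions}\label{sec:concl}

Convex hulls and shortest paths in every finite 2D CAT(0) complex can be computed to any precision in polynomial time. With a single vertex the hull is closed and has an exact combinatorial algorithm. With several vertices our algorithms are approximate, and we have no result in higher dimensions. The following questions remain.
\begin{itemize}
\item What is the complexity of deciding exactly whether a point lies in $\CH(P)$, or in its closure, when there are several vertices? Theorem~\ref{thm:example} shows that these are different problems.
\item Can the single-vertex hull be computed in near-linear time?
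\item Does Theorem~\ref{thm:main} hold in dimension three? The case of tree spaces with six or more leaves is of particular interest.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BHV} L. J. Billera, S. P. Holmes and K. Vogtmann. Geometry of the space of phylogenetic trees. \emph{Adv. Appl. Math.} 27 (2001), 733--767.
\bibitem{BH} M. R. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{Bur} Burnell. Compactness of convex hulls in nonpositively curved 2-complexes. 2006. As cited in~\cite{Goo}.
\bibitem{BW} K.-U. Bux and S. Witzel. Local convexity in CAT($\kappa$)-spaces. arXiv:1211.1871.
\bibitem{CH} J. Chen and Y. Han. Shortest paths on a polyhedron. \emph{Proc. 6th Symposium on Computational Geometry} (1990), 360--369.
\bibitem{CM} V. Chepoi and D. Maftuleac. Shortest path problem in rectangular complexes of global nonpositive curvature. arXiv:1010.0852.
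\bibitem{ESY} K. Etessami, A. Stewart and M. Yannakakis. Polynomial time algorithms for branching Markov decision processes and probabilistic min(max) polynomial Bellman equations. \emph{Math. Oper. Res.} 45 (2020), 34--62.
\bibitem{GP} R. Ghrist and V. Peterson. The geometry and topology of reconfiguration. \emph{Adv. Appl. Math.} 38 (2007), 302--323.
\bibitem{Goo} A. Goodwin. A finite set with noncompact closed convex hull in a Hadamard space. arXiv:2609.06455.
\bibitem{Hay} K. Hayashi. A polynomial time algorithm to compute geodesics in CAT(0) cubical complexes. arXiv:1710.09932.
\bibitem{Kha} L. G. Khachiyan. A polynomial algorithm in linear programming. \emph{Soviet Math. Dokl.} 20 (1979), 191--194.
\bibitem{LLPSU} A. J. Lazarus, D. E. Loeb, J. G. Propp, W. R. Stromquist and D. H. Ullman. Combinatorial games under auction play. \emph{Games Econom. Behav.} 27 (1999), 229--264.
\bibitem{LMO} A. Lubiw, D. Maftuleac and M. Owen. Shortest paths and convex hulls in 2D complexes with non-positive curvature. \emph{Comput. Geom.} 91 (2020), 101626. arXiv:1603.00847.
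\bibitem{Lyt} A. Lytchak. Non-compact convex hulls in CAT(0) spaces revisited. arXiv:2609.12189.
\bibitem{Maf} D. Maftuleac. Algorithms for distance problems in planar complexes of global nonpositive curvature. arXiv:1306.5796.
\bibitem{OC} C. A. O'Cinneide. Entrywise perturbation theory and error analysis for Markov chains. \emph{Numer. Math.} 65 (1993), 109--120.
\bibitem{OP} M. Owen and J. S. Provan. A fast algorithm for computing geodesic distances in tree space. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 8 (2011), 2--13.
\bibitem{Tou} G. T. Toussaint. An optimal algorithm for computing the relative convex hull of a set of points in a polygon. \emph{Proc. EURASIP, Signal Processing III} (1986), 853--856.
\end{thebibliography}

\end{document}
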